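\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Stationary and alternating viscosity of interacting Eshelby regions at arbitrary shear stress}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Eshelby description of highly viscous flow has been argued to give a stationary viscosity twice as large as the alternating one. Here the relation between the two is derived from the jump rates of that description, for any elastic coupling between the regions and at any stress. For a fast alternating stress the nonlinear flow law is found in closed form. It does not depend on the coupling, and it determines the size distribution of the flowing regions without calorimetric input. For regions of equal size and barrier, stationary flow and alternating flow of any frequency obey common bounds. At equal shear rate, their viscosity lies between 1 and 2.74 times the fast one in the limit of low rates, and between $1/\sqrt2$ and $\sqrt2$ times the fast one in the limit of high rates. Solvable cases reach all four limits. There is no fixed factor of two, and the stationary viscosity can be the smaller one.
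\end{abstract}

\maketitle

\section{Introduction}

A liquid near its glass transition can be viewed as an elastic solid which flows by thermally activated local rearrangements \cite{dyre,ciamarra}. Each rearrangement changes the shape of a region and strains all the others \cite{eshelby}, so the viscosity is a many-body quantity.

Buchenau \cite{b1,b2} has described the rearrangements as jumps in a five-dimensional space of shear misfits. From the strain fluctuations he obtained the viscosity $G\tau_c/8$, where $G$ is the short time shear modulus and $1/\tau_c$ the mean jump rate. In ref. \cite{b3} he assigned this value to alternating flow and argued for $G\tau_c/4$ in stationary flow, because a volume is renewed once by its own jump and once by the jumps around it. He also estimated the size of the regions from the excess entropy. The argument is heuristic and limited to small stress. His later formulations \cite{b4,b5} use the single viscosity $G\tau_c/8$, again in linear response.

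Nonlinear flow laws are known for independent elements, from Eyring's theory \cite{eyring} to soft glassy rheology \cite{sollich} and recent mean-field models of undercooled liquids \cite{yu}. A barrier reduction quadratic in the stress has been proposed for glassy polymers \cite{long}. Interacting activated shear transformations go back to Bulatov and Argon \cite{bulatov}. Their flow has been studied by simulation, scaling arguments and mean-field theory \cite{nicolas,popovic,ferrero}. To my knowledge, no exact nonlinear flow law or bound valid for every coupling has been given.

The present paper derives both, keeping the jump rates of refs. \cite{b1,b3} and treating the interaction without approximation. Section II contains the model, the results and their proofs. Section III relates them to measured viscosities and region sizes. Section IV discusses their scope and concludes.

\section{Eshelby flow at arbitrary stress}

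\subsection{Interacting regions}

Let the sample consist of $M$ regions. Region $i$ has $N_i$ particles, the volume $\Omega_i=N_iV_a$ and a stress-free shear strain $\epsilon_i$ with five components. With $p_i=\epsilon_i(G\Omega_i/4k_BT)^{1/2}$, the misfit energy in units of $k_BT$ is
\begin{equation}
E=\sum_{i,j}p_i\cdot K_{ij}p_j .
\end{equation}
Three properties of $K$ are assumed. It is symmetric and positive semidefinite. Its diagonal blocks are unit matrices, which is the isotropic self-energy $G\Omega\epsilon^2/4$ of ref. \cite{b3}. Finally, a strain common to all regions costs no energy, since they fill the sample. Otherwise the coupling is arbitrary.

A shear stress $\sigma(t)$ acts along the direction $\hat x$ of shear space. The misfit of region $i$ is $e_i=a_i+s_i$, with
\begin{equation}
a_i=\sigma\sqrt{\frac{\Omega_i}{Gk_BT}}\,\hat x,\qquad s_i=-\sum_jK_{ij}p_j .
\end{equation}
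For equal volumes, $\sum_iK_{ij}=0$, and every configuration obeys the force balance
\begin{equation}\label{force}
\sum_is_i=0 .
\end{equation}

A jump $p_i\to p_i+\delta$ takes the misfit of region $i$ from the departure point $e$ to the landing point $\xi=e-\delta$, and shifts every other misfit by $-K_{ji}\delta$. The stress does the work $2a_i\cdot\delta$, and
\begin{equation}\label{dE}
\Delta E=(\xi-a_i)^2-(e-a_i)^2=\xi^2-e^2+2a_i\cdot\delta .
\end{equation}
The rate density of refs. \cite{b1,b3} is
\begin{equation}\label{rate}
\frac{\nu_i}{(4\pi)^{5/2}}\exp\frac{e^2-\xi^2}{2}=r_i(e)\,g(\xi).
\end{equation}
Here $g$ is the centered gaussian with unit variance per component, and the escape rate is
\begin{equation}
r_i(e)=\nu_i/\phi(e),\qquad \phi(e)=2^{5/2}\exp(-e^2/2).
\end{equation}

The equilibrium distribution of $s$ is $\mu\propto\exp(-E)$ on the range of $K$. It is gaussian with covariance $K/2$, so each $s_i$ has the density $\phi g$, whatever the coupling. Hence $\nu_i$ is the mean equilibrium jump rate. Let $\nu_-$ and $\nu_+$ be its smallest and largest values. Equal barriers mean $\nu_i=1/\tau_c$.

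\subsection{The two viscosities}

Let $\gamma$ be the mean plastic strain along $\hat x$, the volume average of the $\epsilon_i$. For any stress history, the dissipation defines the viscosity
\begin{equation}\label{eta}
\eta=\overline{\sigma^2}\big/\,\overline{\sigma\dot\gamma},
\end{equation}
where the bar is a time average. A constant stress gives the stationary viscosity $\eta_s$. A small sinusoidal one gives $1/\omega J''(\omega)$, with $J''$ the loss compliance. This tends to $\eta_s$ for $\omega\to0$ in every linear viscoelastic liquid with a finite recoverable compliance \cite{ferry}. A difference between the two viscosities therefore needs a finite frequency or a finite stress. The following three results cover these cases.

{\it Fast alternating flow.} Apply a bounded, piecewise continuous periodic stress, with opposite signs in its two half periods, to an equilibrium sample for a fixed time. For $\omega\to\infty$, every Fourier component of the shear rate converges to that of
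\begin{equation}\label{fast}
\dot\gamma=\frac{4\sigma}{G}\sum_i\frac{\Omega_i}{\Omega_{tot}}\,\nu_i\exp\left(\frac{\sigma^2\Omega_i}{Gk_BT}\right),
\end{equation}
with $\Omega_{tot}=\sum_i\Omega_i$. This holds for all sizes, barriers, couplings and amplitudes.

{\it Flow at any frequency.} From here on, the statements refer to equal volumes. Let $W$ be the mean work up to the time $t$ in units of $k_BT$, and $w=W/Mt$ the power per region. Let the reduced stress have the constant magnitude $a=|a_i|$, with its sign switched in any prescribed way, or never. Then
\begin{align}
w&\ge\frac{\nu_-}{4\sqrt2}\max_{0\le k\le2a}\left(a-\frac k2\right)^2\exp\left(ka-\frac{k^2}2\right),\label{low}\\
w&\le\frac{\nu_+}{4\sqrt2}\,y_+\exp\frac{5+y_+}{2},\label{up}
\end{align}
where $y_+=\min(8a^2,\,4a^2+5)$. Neither bound contains $K$, $M$ or the frequency.

The bounds hold for every limit point of $w$ as $t\to\infty$, from any initial state of finite relative entropy with respect to $\mu$. If the sample starts in equilibrium, eq. (\ref{low}) holds at all times. In that case eq. (\ref{up}) also holds at finite times, with 5 replaced by 15/2 in both places, once the regions have made one jump on average. For other waveforms, eq. (\ref{low}) is to be averaged over $a(t)$, and eq. (\ref{up}) is to be taken at the peak stress.

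{\it The viscosity ratio.} At constant $a$, the reduced shear rate along the stress is $j=w/2a$, and $\eta=Ga/2j$. For a fast square wave of amplitude $b$, eq. (\ref{fast}) reads
\begin{equation}\label{jinf}
j_\infty(b)=2\bar\nu b\exp(b^2),\qquad\eta_\infty=\frac{G}{4\bar\nu}\exp(-b^2),
\end{equation}
with $\bar\nu$ the mean of the $\nu_i$. Compare the two flows at the same shear rate, $j=j_\infty(b)$, so that $R=\eta/\eta_\infty=a/b$. Then, uniformly in $K$, $M$ and the switching,
\begin{align}
1\le R\le128/3^{7/2}=2.74&\quad\text{for }j\to0,\label{r0}\\
1/\sqrt2\le R\le\sqrt2&\quad\text{for }j\to\infty,\label{rinf}\\
0.23\le R\le23&\quad\text{for all }j.\label{rall}
\end{align}
Eqs. (\ref{r0}) and (\ref{rall}) refer to equal barriers and long times. Eq. (\ref{rinf}) holds for any fixed $\nu_\pm$, whenever the two bounds apply.

\subsection{Fast alternating flow}

The rates (\ref{rate}) are unbounded, so one must first exclude a runaway. Let
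\begin{equation}
Y=E+\tfrac14\sum_{\rm jumps}(1+\delta^2).
\end{equation}
By eq. (\ref{dE}) and $\delta^2\le2(\xi-a_i)^2+2(e-a_i)^2$, a jump gives
\begin{equation}
\Delta Y\le\tfrac14+\tfrac32(\xi-a_i)^2-\tfrac12(e-a_i)^2 .
\end{equation}
Since $3/8<1/2$, the average of $\exp(\Delta Y/4)$ over $\xi$ is at most $C\exp[-(e-a_i)^2/8]$ with a finite $C$. This is less than one outside a bounded set of $e$, and inside that set $r_i$ is bounded. So, from any initial configuration,
\begin{equation}\label{mom}
\left\langle\exp\frac{Y(t)-Y(0)}4\right\rangle\le\exp(cMt),
\end{equation}
where $c$ depends only on $\nu_+$ and the peak value of the $|a_i|$. (One stops at the $L$th jump and lets $L\to\infty$.) The number of jumps and $\sum\delta^2$ thus have bounded moments, uniformly in the frequency.

Now write the rate density as
\begin{equation}\label{split}
\frac{\nu_i}{(4\pi)^{5/2}}\exp(s_i\cdot\delta-\delta^2/2)\,\exp(a_i\cdot\delta).
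\end{equation}
Without the last factor it obeys detailed balance with respect to $\mu$. Let $f$ be a bounded periodic function of the phase $\omega t$, and consider $Z=\sum f(\omega t_k)\,\delta_k\cdot\hat x$, summed over the jumps of region $i$.

Take first the histories with at most $L$ jumps and with $|s(0)|,|\delta_k|\le L$. Their density is a product of the rates (\ref{split}) at the jump times $t_k$ and a survival factor. For $\omega\to\infty$, the survival factor converges uniformly to that of the period-averaged rates. The remaining factors are periodic functions of the separate integration variables $\omega t_k$. By the Riemann-Lebesgue lemma, each can be replaced by its period average. By eq. (\ref{mom}), the other histories contribute arbitrarily little to $\langle Z\rangle$ for large $L$, uniformly in $\omega$. The same estimate holds for the averaged rates.

In the limit, then, the sample moves with the last factor of eq. (\ref{split}) replaced by its period average. This average is even in $\delta$, because the two half periods have opposite stresses. Detailed balance is preserved, and $s$ keeps the distribution $\mu$.

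Under $\mu$, $\langle\exp(s_i\cdot\delta)\rangle=\exp(\delta^2/4)$. Hence $\langle Z\rangle/t$ tends to the period average of $f$ times the $\hat x$-component of
\begin{equation}\label{drift}
\nu_i\int\frac{\delta\,d^5\delta}{(4\pi)^{5/2}}\exp\left(a_i\cdot\delta-\frac{\delta^2}4\right)=2\nu_ia_i\exp(a_i^2).
\end{equation}
Converting $p_i$ to $\epsilon_i$ and averaging over the volume gives eq. (\ref{fast}).

\subsection{Energy and entropy balance}

At a finite frequency, and in stationary flow, the distribution of $s$ is unknown. Two balance laws suffice in its place.

Let $\Gamma_i=\langle r_i(e_i)\rangle$ be the jump rate of region $i$ at a given time, and $q_i$ the normalized distribution of its departure points. Let $n$ be the mean total number of jumps, $\Gamma=n/Mt$, and $y=W/n$ the work per jump, so that $w=\Gamma y$. Let $q$ be the distribution of departure points pooled over all regions and times, with $e$ reversed whenever the stress is negative. Then $x$ always denotes the component of $e$ along the acting stress.

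Every landing point has the distribution $g$, with mean zero and mean square 5. Summing eq. (\ref{dE}) over the jumps gives the energy balance
\begin{equation}\label{energy}
\langle e^2\rangle_q=5+y+\frac{\langle E(0)\rangle-\langle E(t)\rangle}{n}.
\end{equation}

The entropy balance is the inequality
\begin{equation}\label{entropy}
W+S_0\ge\int_0^tdt'\sum_i\Gamma_iD(q_i),
\end{equation}
where $S_0$ is the relative entropy of the initial state and
\begin{equation}
D(q)=\int(q-g)\ln(q/g)\,d^5e .
\end{equation}

To prove it, compare the process with a backward one which starts from $\mu$ and runs under the time-reversed stress, as in refs. \cite{crooks,kawai}. A history and its reversal have the same survival factors. At each jump their rates have the ratio $\exp(e^2-\xi^2)$. By eq. (\ref{dE}), the relative entropy of the two ensembles of histories is therefore $W+S_0$. Jensen's inequality then gives $W+S_0\ge\langle\Theta\rangle$ for any functional $\Theta$ whose exponential has a backward mean of at most one.

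For bounded functions $\psi_i(t',e)$, choose
\begin{align}
\Theta={}&\sum_{\rm jumps}[\psi_i(e)-\psi_i(\xi)]\nonumber\\
&-\int_0^tdt'\sum_ir_i(e_i)\left[A_i\exp(-\psi_i(e_i))-1\right],
\end{align}
with $A_i=\langle\exp\psi_i\rangle_g$. This is admissible, because $\exp\Theta$ is the likelihood ratio obtained by multiplying each backward rate $\xi\to e$ by $\exp[\psi_i(e)-\psi_i(\xi)]$. Its forward mean is the time integral of
\begin{equation}
\sum_i\Gamma_i\left[\langle\psi_i\rangle_{q_i}-\langle\psi_i\rangle_g+1-A_i\langle\exp(-\psi_i)\rangle_{q_i}\right].
\end{equation}
Take $\psi_i=\ln(q_i/g)$, cut off at $\pm L$. Both factors of the last term are then at most $1+\exp(-L)$. The difference of the first two terms increases to $D(q_i)$ as $L\to\infty$. This proves eq. (\ref{entropy}).

The function $D$ is convex. It is the sum of the two relative entropies between $q$ and $g$, so
\begin{equation}\label{test}
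D(q)\ge\langle\psi\rangle_q\quad\text{whenever}\quad\langle\exp\psi\rangle_g\le1 .
\end{equation}
A finite $S_0$ implies a finite $\langle E(0)\rangle$, and $n\ge2^{-5/2}\nu_-Mt$. The initial terms in both balances are thus negligible at long times.

\subsection{Bounds at any frequency}

For the lower bound, fix a time and take $\psi=\theta\chi$, with
\begin{equation}
\theta=\exp[-(e-k\hat x)^2/2],\qquad\chi=\lambda(x-k/2)-\lambda^2/4
\end{equation}
and $\lambda=2a-k\ge0$. The damping by $\theta$ adapts a device of Holley and Stroock \cite{holley}. Since $0<\theta\le1$, convexity gives $\exp\psi\le1+\theta(\exp\chi-1)$. The weight $\theta g$ is a gaussian of mean $k\hat x/2$ and variance 1/2, under which $\exp\chi$ averages to one. So eq. (\ref{test}) applies, and since $D\ge0$,
\begin{equation}
\Gamma_iD(q_i)\ge\frac{\nu_-}{\nu_i}\langle r_i\psi\rangle=\frac{\nu_-}{4\sqrt2}\left\langle\chi(x_i)\exp\left(kx_i-\frac{k^2}{2}\right)\right\rangle .
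\end{equation}

Average this over the regions. By eq. (\ref{force}), the mean of $x$ is $a$. Both $\chi$ and $\exp(kx)$ increase with $x$, so their covariance is nonnegative, and
\begin{equation}
\langle\chi\exp(kx)\rangle\ge\chi(a)\langle\exp(kx)\rangle\ge(a-k/2)^2\exp(ka).
\end{equation}
Insertion into eq. (\ref{entropy}) proves eq. (\ref{low}).

For the upper bound, note that the mean work of a jump from $e$ is $2ax$. The test function $\psi=4ax-8a^2$ turns eq. (\ref{entropy}) into $W+S_0\ge2W-8a^2n$, that is
\begin{equation}\label{y8}
y\le8a^2+S_0/n .
\end{equation}
Since $E\ge0$, eq. (\ref{energy}) gives $\langle e^2\rangle_q\le5+y$ at long times. By the Schwarz inequality $y\le2a(5+y)^{1/2}$, and hence
\begin{equation}
y\le2a^2+2a\sqrt{a^2+5}\le4a^2+5 .
\end{equation}
Finally, the normalization of probability means $\Gamma_i\langle\phi\rangle_{q_i}=\nu_i$. Pooling and Jensen's inequality give
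\begin{equation}
\nu_+\ge\Gamma\langle\phi\rangle_q\ge4\sqrt2\,\Gamma\exp(-\langle e^2\rangle_q/2).
\end{equation}
With $w=\Gamma y$, this proves eq. (\ref{up}). For a start in equilibrium, $S_0=0$ and $\langle E(0)\rangle\le5M/2$. If $n\ge M$, the last term of eq. (\ref{energy}) is at most 5/2, which is the finite-time version. For other waveforms, one uses the instantaneous $a$ in both test functions and then bounds it by its peak value in the upper estimate.

At large $a$, the choice $k=a$ shows that
\begin{equation}\label{window}
\frac{a^2}{2}-O(\ln a)\le\ln\frac{j}{\bar\nu}\le2a^2+O(\ln a).
\end{equation}
Since $\ln(j/\bar\nu)=b^2+O(\ln b)$, eq. (\ref{rinf}) follows. For every coupling, the flow stress grows as the square root of the logarithm of the shear rate.

Now let the barriers be equal. With $y_+\le8a^2$, eq. (\ref{up}) gives $j\le2.16\,j_\infty(2a)\le j_\infty(4.32a)$. The choices $k=0$ and $k=a$ in eq. (\ref{low}) give
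\begin{equation}
j\ge\frac{a}{8\sqrt2\,\tau_c}\max\left(1,\tfrac14\exp(a^2/2)\right)\ge j_\infty(a/23),
\end{equation}
where the first entry is used for $a\le2$ and the second for $a>2$. This is eq. (\ref{rall}).

For $a\to0$, convexity and eq. (\ref{y8}) give $D(q)\le y\le8a^2$ at long times. The $q$-averages of bounded functions therefore tend to their $g$-averages. So does that of $x^2$, by eq. (\ref{test}) with $\psi=\alpha x^2+\frac12\ln(1-2\alpha)$ and small $|\alpha|$. Normalization, force balance and work read
\begin{equation}
\Gamma\tau_c\langle\phi\rangle_q=1,\quad\Gamma\tau_c\langle x\phi\rangle_q=a,\quad y=2a\langle x\rangle_q ,
\end{equation}
so $\Gamma\tau_c\to1$. For odd $f$, the inequality $(q-g)\ln(q/g)\ge2(q-g)^2/(q+g)$ and the Schwarz inequality yield
\begin{equation}
y\ge D(q)\ge\frac{2\langle f\rangle_q^2}{\langle f^2\rangle_q+\langle f^2\rangle_g}.
\end{equation}
Take $f=x$, and then $f=x\phi$ with $\langle x^2\phi^2\rangle_g=32/3^{7/2}$. In the limit,
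\begin{equation}\label{lin}
\frac{3^{7/2}}{32}\le\frac{w\tau_c}{a^2}=\frac{G\tau_c}{\eta}\le4,
\end{equation}
which is eq. (\ref{r0}). In this linear limit the estimates are of the same kind as the classical variational bounds on transport coefficients \cite{spohn}.

\subsection{Cases which reach the bounds}

{\it Two regions.} Let $M=2$ and $K_{12}=-1$, with equal barriers. Each jump changes the misfit of an equal volume in the surroundings by an equal amount. This is the situation from which ref. \cite{b3} infers the factor of two.

Here $s_2=-s_1$. The change $s_1\to s_1-\delta$ results from a step $\delta$ of region 1 or from a step $-\delta$ of region 2. By eq. (\ref{split}), its total rate is proportional to
\begin{equation}
\cosh(a_1\cdot\delta)\exp(s_1\cdot\delta-\delta^2/2).
\end{equation}
The stress enters through a factor which is even in $\delta$, so $\mu$ is preserved under any $\sigma(t)$. Eq. (\ref{drift}) then holds at every instant, and $R=1$ at all stresses and frequencies, including zero.

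{\it Independent regions.} In the uniform network, $K_{ij}=-1/(M-1)$ for $i\ne j$, each jump is shared equally by all other regions. Its formal limit $M\to\infty$ is a single region which drifts along $\hat x$ with the speed $j$ between its jumps. This has the structure of soft glassy rheology \cite{sollich}, and it is treated here as a model of its own. Set $\tau_c=1$. For every $j>0$ the process is a renewal process, and its stationary state obeys
\begin{equation}\label{ind}
\langle F\rangle=\Gamma\langle F\rangle_0+j\langle{\cal D}F\rangle,\qquad{\cal D}F=\partial_x(\phi F),
\end{equation}
where $\langle\cdot\rangle_0$ is the equilibrium average. The choice $F=x/\phi$ gives $\langle rx\rangle=j$, so the jumps produce the assumed shear rate. The stress is $a=\langle x\rangle$.

For small $j$, iterate eq. (\ref{ind}) with $F=1$ and $F=x$. The remainders are controlled, because all iterates are bounded functions. The terms of odd parity vanish, and the others are
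\begin{align}
\langle{\cal D}x\rangle_0&=\langle(1-x^2)\phi\rangle_0=64/3^{7/2},\nonumber\\
\langle{\cal D}^21\rangle_0&=\langle(2x^2-1)\phi^2\rangle_0=-2^{3/2},\\
\langle{\cal D}^3x\rangle_0&=\langle(18x^2-6x^4-4)\phi^3\rangle_0=-7\cdot2^{12}/5^{9/2}.\nonumber
\end{align}
Thus $a=1.3685\,j\,[1-12.16j^2+O(j^4)]$, or
\begin{equation}\label{thin}
\eta_s=\frac{128}{3^{7/2}}\,\frac{G\tau_c}{4}\left[1-6.49a^2+O(a^4)\right].
\end{equation}
This reaches the upper limit of eq. (\ref{r0}).

For large $j=\exp(\rho^2/2)$, follow a region from its landing point $\xi$ to its next jump at $x=X$. This point is fixed by $\int_{\xi_x}^Xr\,dx=j\zeta$, where $\zeta$ is exponentially distributed with mean one. Averaging $x$ over such passages gives
\begin{equation}
a=\frac{\langle X^2\rangle-1}{2\langle X\rangle}.
\end{equation}
For $x\ge\rho$ one has $r\ge2^{-5/2}j$, so $\xi_x\le X\le\max(\rho,\xi_x)+2^{5/2}\zeta$. For fixed $\xi$ and $\varepsilon>0$, the integral of $r$ up to $(1-\varepsilon)\rho$ is $o(j)$. Hence $X/\rho\to1$ almost surely, and $a/\rho\to1/2$ by dominated convergence. Therefore $\ln j=2a^2[1+o(1)]$, which reaches the lower limit of eq. (\ref{rinf}).

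In this model $R$ goes continuously from 2.74 to $1/\sqrt2$. On the way it passes through 2 and through 1, where the two viscosities change their order.

{\it Onset of flow.} The last limit is reached by the finite uniform network, when a constant stress is applied in equilibrium. Fix $\varepsilon>0$, and let $\rho=(1+\varepsilon)a$ and $t_\varepsilon=\tau_c\exp[-(1+2\varepsilon)^2a^2/2]$. We show that $n(t_\varepsilon)<M$ if first $a$ and then $M$ is chosen large.

The initial misfits can be written as $a\hat x+\sqrt{M/(M-1)}\,(z_i-\bar z)$, where the $z_i$ are independent gaussians of variance 1/2 and $\bar z$ is their mean. With a probability tending to one for large $M$, each lies within the distance 1 of $\xi_{i0}=a\hat x+z_i$. Give each region its own landing points $\xi_{i1},\xi_{i2},\dots$ and its own unit exponential variables $\zeta_{i0},\zeta_{i1},\dots$. Its $k$th stay ends when the time integral of its rate reaches $\zeta_{ik}$.

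As long as the summed length of all jumps is at most $M-1$, the other regions shift a misfit by at most 1. During that time, a stay with $|\xi_{ik}|<\rho$ and $\zeta_{ik}>t_\varepsilon r(\rho+2)$ cannot end before $t_\varepsilon$. Let $L_i\ge0$ be the index of the first such stay. Region $i$ then makes at most $L_i$ jumps, of total length at most
\begin{equation}
Z_i=\sum_{k=1}^{L_i}\left(|\xi_{i,k-1}|+|\xi_{ik}|+2\right).
\end{equation}

Each stay fails one of the two conditions with a probability exponentially small in $a^2$. The pairs $(L_i,Z_i)$ are independent and identically distributed, with means tending to zero for large $a$. By the law of large numbers, $\sum Z_i<M-1$ and $\sum L_i<M/2$ with a probability tending to one. In that event no jump before $t_\varepsilon$ can be the first to exceed the length limit. The exceptional histories add only $o(M)$ to $n$, because eq. (\ref{mom}) bounds an exponential moment of $Y/M$ uniformly in $M$.

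So the time at which $n=M$ exceeds $t_\varepsilon$. At that time, eq. (\ref{y8}) gives $w\le8a^2/t_\varepsilon$. Since $\varepsilon$ is arbitrary, $R$ comes arbitrarily close to $\sqrt2$. Table I collects the three cases.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & $j\to0$ & $j\to\infty$\\
\hline
any coupling, any frequency & 1 to 2.74 & $1/\sqrt2$ to $\sqrt2$\\
\hline
two regions, any frequency & 1 & 1\\
independent regions, stationary & 2.74 & $1/\sqrt2$\\
large uniform network, onset & & $\sqrt2$\\
\hline
\end{tabular}
\caption{Ratio $R$ of the viscosity to the fast alternating viscosity at the same shear rate, for equal sizes and barriers.}
\end{table}

\subsection{Other rate laws}

The factor of two between the limits of eq. (\ref{rinf}) does not depend on the gaussian rates. Let $r(|e|)$ be any bounded, positive, nondecreasing escape rate with $1/r$ convex in $e^2$. Let each jump release the local stress completely, $\xi=0$. This includes the Arrhenius rates $r\propto\exp[-B\max(0,1-|e|/e_y)^\alpha]$ with $\alpha\ge1$. It thus covers thermal elastoplastic models \cite{nicolas,popovic,ferrero} in their simplest form, with equal thresholds, instantaneous events and a controlled stress.

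At long times, the energy balance now gives $\langle e^2\rangle_q\le y\le2a\langle e^2\rangle_q^{1/2}$, so $\langle e^2\rangle_q\le y\le4a^2$. Jensen's inequality gives $1=\Gamma\langle1/r\rangle_q\ge\Gamma/r(2a)$. On the other side, $w\ge\Gamma\langle e^2\rangle_q$, which is the mean of $e^2r$, while eq. (\ref{force}) makes the mean of $|e|$ at least $a$. Let $\Phi$ be the largest convex function below $z^2r(z)$ on $z\ge0$; it is nondecreasing. Then, for every coupling and frequency,
\begin{equation}\label{gen}
\Phi(a)\le w\le4a^2r(2a).
\end{equation}

Two regions alternate between the misfits 0 and $2a$ and have $w=2a^2r(2a)$, so the argument $2a$ cannot be lowered. For $B\to\infty$, eq. (\ref{gen}) places the yield stress between $e_y/2$ and $e_y$. The same interval is known for the stabilizability of Zhang's sandpile \cite{fey}, where all couplings have one sign.

\section{Comparison to experiment}

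\subsection{The two viscosities}

Ref. \cite{b3} lists the values 1.9, 2.2, 2.3, 2.5 and 5.7 for $G\tau_c/\eta_s$ in five molecular liquids, each uncertain by a factor of two. Eq. (\ref{lin}) allows 1.46 to 4. Four of the values lie in this range, and the fifth is compatible with it.

The values $8.5\pm2$ and $10\pm3$ quoted there for alternating flow in two other liquids lie outside. The network with equal barriers cannot give them at any frequency, if $1/\tau_c$ is its mean jump rate. However, the experimental $\tau_c$ is the fitted cutoff of a retardation spectrum, and the two groups of data were fitted with different functions. In squalane, a change of the cutoff function changes the fitted time by a factor of five \cite{b5}. The two groups therefore do not establish two different viscosities.

\subsection{Eshelby region sizes}

For a fast square wave, eq. (\ref{fast}) can be written as
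\begin{equation}\label{size}
\frac{\eta_\infty(0)}{\eta_\infty(\sigma)}=\langle\exp(Nu)\rangle_f,\qquad u=\frac{\sigma^2V_a}{Gk_BT},
\end{equation}
where $\langle\cdot\rangle_f$ weights each region by $N_i\nu_i$, its share of the fast fluidity. The right side is the moment generating function of the region size, so it determines the whole weighted distribution. The initial slope of its logarithm is the mean of $N$, and the curvature is the variance. One needs only $G$, $V_a$ and $T$. The excess entropy, the relation between barrier and size, and the coupling do not enter.

For a sinusoidal stress of reduced amplitude $a$ and regions of one size, expand $\cos\omega t\,\exp(a^2\cos^2\omega t)$. The harmonic $2l+1$ of the shear rate is proportional to $I_l(a^2/2)+I_{l+1}(a^2/2)$, with $I_l$ the modified Bessel functions. At small stress, the ratio of the third to the first harmonic is $a^2/4$.

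This offers an independent test of the Adam-Gibbs sizes of ref. \cite{b3}. That paper gives $N\approx40$ and $GV_a/k_BT_g=17.6$ for metallic glasses, and $N=8.6$ and $GV_a/k_BT_g=75.9$ for m-toluidine. In both cases $a=1$ corresponds to $\sigma\approx0.04\,G$. At an amplitude of $0.01\,G$, these regions should generate a third harmonic of about 1.7 percent.

In a real liquid, the reversible Kohlrausch processes also contribute at high frequency. They are not part of the model and would have to be separated. No such data are analyzed here.

\section{Discussion and conclusions}

The three exponents $a^2/2$, $a^2$ and $2a^2$ have a simple meaning. At the onset of flow, most regions carry the misfit $a$ and leave at a rate of order $\exp(a^2/2)$. In stationary flow, an independent region is loaded from 0 to $2a$ in order to carry $a$ on average, so it leaves at a rate of order $\exp(2a^2)$. In fast alternating flow the jumps also start near $2a$, but only the equilibrium fraction $\exp(-a^2)$ of the regions is found there. The bounds show that no elastic interaction, with whatever avalanches it causes, can leave this range.

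The proportionality of $\ln\eta$ to $-\sigma^2$ is not new in itself \cite{long}. Nonlinear high-frequency limits have been studied for single-particle hopping \cite{heuer}, and higher harmonics have been used to probe cooperative regions in dielectric work \cite{albert}. What eq. (\ref{fast}) adds is an exact law for the interacting system, with a coefficient fixed by the region volume alone.

Several limitations remain. The constants in eq. (\ref{rall}) are crude. The limit $\sqrt2$ has been reached only at the onset of flow, and it is open whether a stationary flow can reach it. The limits 2.74 and $1/\sqrt2$ have been reached for independent regions, without a proof that the stationary states of finite networks converge to that model. The rates (\ref{rate}) lose their physical meaning when $e^2/2$ approaches the barrier, about 35 in units of $k_BT_g$. This restricts $a$ to values below about 4, so a real liquid can only approach the high-rate limit.

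In conclusion, the jump rates of the Eshelby description imply no fixed factor of two between stationary and alternating flow. They give an exact nonlinear law for the fast alternating viscosity, which measures the size of the regions, and coupling-independent bounds for the viscosity at every other frequency. A factor of two does appear, as the width of the allowed range at high shear rates.

\end{document}
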